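\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\vp}{\varphi}
\newcommand*{\vr}{\varrho}
\newcommand*{\om}{\omega}
\newcommand*{\la}{\lambda}
\newcommand*{\fl}[1]{\lfloor#1\rfloor}

\begin{document}

\title{Exact current statistics and dynamical phase transitions in the XNOR hopping process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spin current of the stochastic XNOR hopping process, started from a product measure with arbitrary magnetizations on the two half-lines. We determine its scaled cumulant generating function on the scale $\sqrt t$. Whenever the two magnetizations differ, this function is constant on an explicit interval and has a dynamical phase transition at each end. For magnetizations of equal absolute value we also find the space-time scaling limit of the spin height function: a frozen profile, shifted by a fractional Brownian motion. This gives the domain wall magnetization profile, and it contains the Gaussian, half-normal and M-Wright limits conjectured by Pozsgay. The proofs rest on a pathwise representation of the height in terms of symmetric exclusion and two independent Markov chains.
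\end{abstract}

\section{Introduction}

Current fluctuations in one dimensional symmetric simple exclusion (SSEP) are known in great detail. In equilibrium the current converges to fractional Brownian motion (De Masi and Ferrari \cite{df}, Peligrad and Sethuraman \cite{ps}). From two-sided Bernoulli data its generating function was computed by Derrida and Gerschenfeld \cite{dg}, and that of the height at any site by Imamura, Mallick and Sasamoto \cite{ims}. A kinetic constraint can change the picture completely. In the XNOR process two neighboring spins are exchanged only if the spins on either side of them agree. Menon, Barma and Dhar \cite{mbd} found that these dynamics conserve an entire pattern, and transport is subdiffusive as a result \cite{swvf,fwk}. Building on Gopalakrishnan, Morningstar, Vasseur and Khemani \cite{gmvk}, Pozsgay \cite{po} recently conjectured three limit laws for the current. He left generating functions aside, and noted that the magnetization profile of a domain wall is unknown.

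We have two goals. The first is the scaling limit of the whole height function in space and time, from which the profile and the three limit laws can be read off. The second, and main, goal is the XNOR counterpart of the Derrida--Gerschenfeld formula: the exact generating function of the current for all two-sided Bernoulli initial states. Unlike that of SSEP, it has a flat piece, which we locate exactly.

Sections \ref{sc:mod} and \ref{sc:res} contain the model and the results, and Section \ref{sc:ex} specializes them to particular initial states. The transformation to SSEP is described in Section \ref{sc:sq}. We justify it and derive the scaling limit in Section \ref{sc:gen}, and compute the generating function in Section \ref{sc:gf}.

\section{The model}\label{sc:mod}

Configurations are sequences $\eta\in\{-1,+1\}^\Zb$. Whenever $\eta_{j-1}=\eta_{j+2}$, the spins at $j$ and $j+1$ are exchanged at rate one. The effective moves are thus
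\begin{equation}
(\sigma,\sigma,-\sigma,\sigma)\longleftrightarrow(\sigma,-\sigma,\sigma,\sigma),\qquad\sigma=\pm1.\label{eq:move}
\end{equation}
The rates are bounded and of finite range, so the process is well defined. Let $J_y(t)$ be the net number of $+$ spins that have moved from $y$ to $y+1$ by time $t$, and write $J=J_0$. The \emph{height function} is given by
\[
S(0,0)=0,\qquad S(y,0)-S(y-1,0)=\tfrac12\eta_y(0),\qquad S(y,t)=S(y,0)-J_y(t).
\]
Its increments at time $t$ are $\frac12\eta_y(t)$, and $J(t)=-S(0,t)$. We interpolate linearly in $y$.

Initially the spins are independent, with mean $m_L\in(-1,1)$ at sites $y\le0$ and mean $m_R\in(-1,1)$ at sites $y\ge1$. To a magnetization $m$ we associate
\[
p=\frac{1+m}2,\qquad q=1-p,\qquad\vp=pq,\qquad r=1-\vp,\qquad h=\ln\frac pq,
\]
adding the index $L$ or $R$ when needed. Notice that $\vp$ and $r$ depend only on $|m|$, and $\vp\le\frac14$.

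\section{Results}\label{sc:res}

Suppose first that $|m_L|=|m_R|$. Let $Z$ be the fractional Brownian motion with $Z_0=0$ and
\[
\Ev(Z_\tau-Z_{\tau'})^2=v|\tau-\tau'|^{1/2},\qquad v=\frac{8\vp}{r\sqrt\pi}=\frac{8(1-m^2)}{(3+m^2)\sqrt\pi}.
\]
Let $B$ be an independent two-sided standard Brownian motion. Put $f(u)=m_Lu$ for $u\le0$ and $f(u)=m_Ru$ for $u\ge0$.

\begin{tm}\label{tm:field}
As $T\to\infty$,
\[
\begin{aligned}
T^{-1/4}S(uT^{1/4},\tau T)&\Longrightarrow\tfrac12f(u+Z_\tau)&&\text{if }|m_L|=|m_R|\ne0,\\
T^{-1/8}S(uT^{1/4},\tau T)&\Longrightarrow\tfrac12B(u+Z_\tau)&&\text{if }m_L=m_R=0,
\end{aligned}
\]
in the Skorokhod space $D([0,\infty),C(\Rb))$. All mixed moments at finitely many points $(u,\tau)$ converge as well.
\end{tm}

The case $u=0$, $\tau=1$ consists of the three conjectures of \cite{po}, see Section \ref{sc:ex}. That paper announces a companion draft with a candidate proof of them, which it describes as largely AI-generated and not fully verified. We have not used that draft and claim no priority for the one-point statements. To our knowledge the space-time limit and the results below have not been obtained before.

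Now let $m_L$ and $m_R$ be arbitrary, and set $\bar\vp=\sqrt{\vp_L\vp_R}$, $\bar r=\sqrt{r_Lr_R}$. For $s\ge0$ and $\om>-1$ define
\begin{equation}
M(s,\om)=\frac2\pi\int_s^\infty\!\!\int_{-\infty}^\infty(b-s)\,\frac{\om e^{-a^2-b^2}}{1+\om e^{-a^2-b^2}}\,da\,db.\label{eq:M}
\end{equation}
For $w>1$ and $\chi\ge0$ let
\[
\om(w)=(1+w)\Bigl(\bar\vp^2+\frac{\bar r^2}w\Bigr)-1,\qquad k(w,\chi)=\frac{w\cosh\chi+\sqrt{1+w^2\sinh^2\chi}}{w^2-1},
\]
and finally
\begin{equation}
\Psi(\chi)=\sup_{s\ge0}\,\inf_{w>1}\Bigl\{M\bigl(s,\om(w)\bigr)+2s\ln\bigl[(1+w)\,k(w,\chi)^2\bigr]\Bigr\}.\label{eq:Psi}
\end{equation}

\begin{tm}\label{tm:gf}
Put $\la_0=(h_R-h_L)/2$ and $\chi_0=|h_L+h_R|/4$. For every $\la\in\Rb$,
\[
\Lambda(\la):=\lim_{t\to\infty}\frac1{\sqrt t}\ln\Ev e^{\la J(t)}=\Psi\Bigl(\chi_0+\frac{|\la-\la_0|}2\Bigr),
\]
and this limit is finite.
\end{tm}

The symmetry about $\la_0$ is the Gallavotti--Cohen relation. The formula also gives the following.

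\begin{cor}\label{cr:flat}
There is a unique $\chi_c\ge0$ with
\begin{equation}
2\cosh\chi_c=\frac{\bar r^2-\bar\vp^2+\bar\vp}{\bar r\sqrt{\bar\vp}}.\label{eq:chic}
\end{equation}
It satisfies $\chi_c\ge\chi_0$, with equality if and only if $m_L=m_R$. We have
\[
\Lambda(\la)=M\bigl(0,(\bar\vp+\bar r)^2-1\bigr)\qquad\text{for }|\la-\la_0|\le2(\chi_c-\chi_0),
\]
and $\Lambda$ is strictly larger elsewhere. In particular, if $m_L\ne m_R$, then $\Lambda$ fails to be analytic at both ends of this interval.
\end{cor}

Dynamical phase transitions caused by a frozen pattern of charges were found by Krajnik, Schmidt, Pasquier, Prosen and Ilievski \cite{ks}, whose method is to dress the particle current with independent charges. Moca, P\^a\c tu and D\'ora \cite{mpd} dress the SSEP current in this way for a dephased Hubbard chain. Ishiyama, Kurose, Fujimoto and Sasamoto \cite{ikfs} solve the folded XXZ chain, the quantum relative of our model. The dressing formula does not apply to the XNOR process as it stands, because here the charges also determine the spacing of their carriers. In SSEP coordinates the observed bond therefore sits at a random place that depends on the very charges we are summing. This is the origin of the variable $s$ in \eqref{eq:Psi}.

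\section{Particular initial states}\label{sc:ex}

\subsection{Constant nonzero magnetization}

For $m_L=m_R=m\ne0$, the variable $t^{-1/4}J(t)$ converges with all moments to the centered Gaussian $-mZ_1/2$. Its variance is
\[
\sigma_m^2=\frac{2m^2(1-m^2)}{(3+m^2)\sqrt\pi},
\]
as in the first conjecture of \cite{po}. Here $\Lambda(\la)=\Psi\bigl((|h|+|\la|)/2\bigr)$, which vanishes only at $\la=0$.

\subsection{The domain wall}

For $m_L=-m_R=m>0$ we have $f(u)=-m|u|$. Thus $t^{-1/4}J(t)$ converges with all moments to $m|Z_1|/2$, the half-normal law of scale $\sigma_m$. This is the second conjecture. On the scale $t^{1/4}$ the wall stays sharp and follows the path $-Z$. Taking expectations gives the magnetization profile: for $a<b$,
\[
t^{-1/4}\sum_{at^{1/4}<y\le bt^{1/4}}\Ev\eta_y(t)\longrightarrow-m\int_a^b\operatorname{erf}\Bigl(\frac u{\sqrt{2v}}\Bigr)\,du.
\]
By Corollary \ref{cr:flat}, $\Lambda$ vanishes precisely on $[-2h_L,0]$.

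\subsection{Zero magnetization}

For $m_L=m_R=0$, the variable $t^{-1/8}J(t)$ converges with all moments to $-B(Z_1)/2$. This has the law of $B(Z_1/4)$, where $Z_1/4$ has variance $1/(6\sqrt\pi)$. It is the M-Wright law of the third conjecture. Here $\Lambda(\la)=\Psi(|\la|/2)$.

\section{Squeezing the chain into simple exclusion}\label{sc:sq}

Call the bond $j$, which joins $j$ and $j+1$, \emph{aligned} if $\eta_j=\eta_{j+1}$, and call this common spin its \emph{color}. Aligned bonds keep their order and their colors, and become exclusion particles after a change of coordinates. This goes back to \cite{mbd}, and it is worked out for Bernoulli states in \cite{po}. We need a version whose error is bounded deterministically, since rare events matter for Theorem \ref{tm:gf}.

Read the initial spins on the right half-line, starting with $c_0^R=\eta_1$, and cut $\eta_2,\eta_3,\dots$ into blocks. If the last spin read is $\sigma$, the next block is exactly one of
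\[
(\sigma),\qquad(-\sigma,-\sigma),\qquad(-\sigma,\sigma).
\]
With $p_+=p_R$ and $p_-=q_R$, these have probabilities $p_\sigma$, $p_{-\sigma}^2$ and $\vp_R$. Declare the site $x\ge1$ of a new lattice occupied if the $x$th block is of one of the first two kinds. Let $c_i^R$ be the last spin of the $i$th such block.

A block of the third kind leaves $\sigma$ unchanged, and its probability does not depend on $\sigma$. Hence the occupation variables are iid.\ Bernoulli($r_R$) and are independent of $(c_i^R)_{i\ge0}$. The latter is a Markov chain with transition probabilities
\begin{equation}
P(\sigma,\sigma)=p_\sigma/r_R,\qquad P(\sigma,-\sigma)=p_{-\sigma}^2/r_R.\label{eq:P}
\end{equation}
Read the left half-line in the same way, leftwards from $c_0^L=\eta_0$, with the $x$th block determining site $1-x$. This gives Bernoulli($r_L$) occupations and a chain $c^L$. For $n\ge0$ set
\[
\begin{aligned}
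C(n)&=\sum_{i=1}^nc_i^R,&\qquad U(n)&=\sum_{i=1}^n\mathbf 1\{c_{i-1}^R=c_i^R\},\\
C(-n)&=-\sum_{i=1}^nc_i^L,&U(-n)&=-\sum_{i=1}^n\mathbf 1\{c_{i-1}^L=c_i^L\}.
\end{aligned}
\]

Run SSEP from the occupations just constructed, with jump rate one in each direction. Label its particles increasingly so that $Y_0(0)\le0<Y_1(0)$, and let $H(x,t)=\max\{i:Y_i(t)\le x\}$. Then $H$, $c^L$ and $c^R$ are independent. Define
\begin{equation}
\begin{aligned}
D_{y,t}(n)&=H\Bigl(\Bigl\lfloor\frac{y+U(n)}2\Bigr\rfloor,t\Bigr)-n,\\
\nu(y,t)&=\max\{n:D_{y,t}(n)\ge0\}.
\end{aligned}\label{eq:D}
\end{equation}
The increments of $U$ and of $H(\cdot,t)$ are $0$ or $1$. Therefore
\begin{equation}
D_{y,t}\text{ has increments $0$ or $-1$, and no two consecutive ones are $0$.}\label{eq:steps}
\end{equation}
In particular, $\nu$ is well defined.

\begin{lm}\label{lm:rep}
The XNOR process can be coupled with $H$ so that, almost surely,
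\[
\sup_{y\in\Zb,\,t\ge0}\bigl|2S(y,t)-C\bigl(\nu(y,t)\bigr)\bigr|
\]
is at most an absolute constant.
\end{lm}

The proof opens the next section.

\section{General proofs}\label{sc:gen}

\begin{proof}[Proof of Lemma \ref{lm:rep}]
In this proof $O(1)$ is bounded by an absolute constant. Let $X_i(t)$ be the positions of the aligned bonds, labeled so that $X_0(0)\le0<X_1(0)$, and let $\hat c_i$ be their colors. By \eqref{eq:move}, bond $i$ keeps its color. It jumps by $+2$ at rate one if $X_{i+1}-X_i\ge3$, and by $-2$ at rate one if $X_i-X_{i-1}\ge3$. Define $\hat C(0)=\hat U(0)=0$ and
\[
\hat C(i)-\hat C(i-1)=\hat c_i,\qquad\hat U(i)-\hat U(i-1)=\mathbf 1\{\hat c_{i-1}=\hat c_i\}.
\]

Spins alternate between aligned bonds, so $X_i-X_{i-1}$ is odd exactly when $\hat c_{i-1}=\hat c_i$. Hence there is an $\epsilon\in\{0,1\}$ for which all the numbers
\[
\hat Y_i(t)=\tfrac12\bigl(X_i(t)+\hat U(i)-\epsilon\bigr)
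\]
are integers. Their gaps are $\lceil(X_i-X_{i-1})/2\rceil$, so $\hat Y$ is an SSEP. Conversely, given the initial spins, this SSEP determines the XNOR process. With $\hat H(x,t)=\max\{i:\hat Y_i(t)\le x\}$, the label of the last aligned bond at or before $y$ is
\begin{equation}
\hat\nu(y,t)=\max\Bigl\{n:\hat H\Bigl(\Bigl\lfloor\frac{y+\hat U(n)-\epsilon}2\Bigr\rfloor,t\Bigr)-n\ge0\Bigr\}.\label{eq:nuhat}
\end{equation}

Consider $2S(y,t)+\frac12\eta_{y+1}(t)-\hat C(\hat\nu(y,t))$. It does not depend on $y$, because $\frac12(\eta_y+\eta_{y+1})$ is the color of bond $y$ if this bond is aligned, and is zero otherwise. It does not depend on $t$ either, because in any bounded time interval there is a $y$ with no exchange across the bonds $y$ and $y+1$. Evaluating at $y=t=0$ gives
\begin{equation}
\bigl|2S(y,t)-\hat C(\hat\nu(y,t))\bigr|\le1.\label{eq:exact}
\end{equation}

It remains to remove the hats. Each block of the first two kinds ends with an aligned bond, and every aligned bond, except possibly bond $0$, arises this way. Adding up block lengths, we see that the $i$th such bond on the right is at $2Y_i(0)-U(i)$ and has label $i$. The $i$th on the left is at $2Y_{1-i}(0)-U(-i)-2$ and has label $-i$ or $1-i$, according as bond $0$ is aligned or not. It follows that $\hat C=C+O(1)$ and $\hat U=U+O(1)$. It also follows that $\hat Y(0)$ arises from $Y(0)$ by moving each particle by $O(1)$, adding at most one particle, and changing labels by at most one. Heights are $1$-Lipschitz, so $\hat H(\cdot,0)=H(\cdot,0)+O(1)$.

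Drive both exclusion processes by the same Poisson clocks, one for each directed bond. A ring replaces $H(x)$ by
\[
\min\{H(x+1),H(x-1)+1\}\qquad\text{or}\qquad\max\{H(x-1),H(x+1)-1\}.
\]
These maps are monotone and commute with adding constants. So $\hat H=H+O(1)$ at all times. The function of $n$ in \eqref{eq:nuhat} is therefore $D_{y,t}(n)+O(1)$, and \eqref{eq:steps} gives $\hat\nu=\nu+O(1)$. Since $C$ is $1$-Lipschitz, \eqref{eq:exact} completes the proof.
\end{proof}

We next recall the stirring description of the height, used for the current in \cite{df}. For $x\ge0$, let $K=K(x,t)$ be the number of stirring labels that start in $(-\infty,0]$ and are in $(x,\infty)$ at time $t$. Then $K+x$ labels start in $[1,\infty)$ and end in $(-\infty,x]$. Given $K$, the height $H(x,t)$ is thus distributed as the difference of independent Binomial($K+x,r_R$) and Binomial($K,r_L$) variables. Hence
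\begin{equation}
\begin{gathered}
\Ev e^{\gamma H(x,t)}=(\vp_R+r_Re^\gamma)^x\,\Ev(1+\om_\gamma)^K,\\
1+\om_\gamma=(\vp_R+r_Re^\gamma)(\vp_L+r_Le^{-\gamma}).
\end{gathered}\label{eq:stir}
\end{equation}

The variable $K$ counts the particles beyond $x$ in SSEP started from a step. For symmetric exclusion with a deterministic initial state, the number of particles in a finite set is distributed as a sum of independent Bernoulli variables \cite{bbl,li}. So $K$ is an increasing limit of variables with such laws. Moreover $\Ev K=\Ev(W_t-x)^+\le\sqrt t$, where $W_t$ is a simple random walk of variance $2t$. Consequently,
\begin{equation}
\Ev e^{aK}\le\exp\bigl((e^a-1)\sqrt t\bigr)\quad(a\ge0),\qquad\Ev K^j=O\bigl((1+\sqrt t)^j\bigr).\label{eq:K}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tm:field}]
Now $r_L=r_R=r$, so the SSEP is in equilibrium. Put $N=T^{1/4}$. By \cite{ps}, the rescaled equilibrium current converges as a process to fractional Brownian motion. With our jump rates its variance at time $\tau$ is $2\vp r\sqrt{\tau/\pi}$. That is,
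\begin{equation}
Z^T_\tau:=\frac{2H(0,\tau T)}{rN}\Longrightarrow Z_\tau.\label{eq:ps}
\end{equation}

The invariant law of \eqref{eq:P} gives $\sigma$ the weight $p_\sigma^2/(1-2\vp)$. On each side the mean color is therefore $m/(1-2\vp)$, and colors repeat with frequency
\[
\theta=\frac{1-3\vp}{r(1-2\vp)}.
\]
Let $\delta=1-r\theta/2=r/(2(1-2\vp))$ and $x_n=\fl{(y+U(n))/2}$. Then
\begin{equation}
D_{y,t}(n)=H(0,t)+\frac{ry}2-\delta n+\mathcal R,\label{eq:lin}
\end{equation}
where
\[
\mathcal R=\bigl[H(x_n,t)-H(0,t)-rx_n\bigr]+r\Bigl[x_n-\frac{y+\theta n}2\Bigr].
\]

Fix $A>0$. We claim that $\mathcal R/N\to0$ in probability, uniformly over $|y|,|n|\le AN$ and $t\le AT$. For the second bracket this is the ergodic theorem. For the first, fix $x\ne0$. The process $H(x,t)-H(0,t)-rx$ is stationary, makes unit jumps at rate at most $4$, and at each time is a sum of $|x|$ independent centered Bernoulli variables. By Hoeffding's inequality, for large $N$ its modulus exceeds $\varepsilon N$ before time $AT$ with probability at most
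\[
2(1+4AT)\exp\bigl(-2(\varepsilon N-1)^2/|x|\bigr).
\]
The sum of this over $|x|\le AN+1$ tends to zero, which proves the claim.

Since $D_{y,t}$ is monotone and $Z^T$ is tight, \eqref{eq:lin} yields
\begin{equation}
N^{-1}\nu(\fl{uN},\tau T)-(1-2\vp)(u+Z_\tau^T)\longrightarrow0\label{eq:nulim}
\end{equation}
in probability, locally uniformly in $(u,\tau)$.

By the ergodic theorem, $N^{-1}C(\fl{Nu})\to f(u)/(1-2\vp)$ locally uniformly. At zero magnetization, $1-2\vp=\frac12$ and the color chains have stationary correlations $3^{-|i|}$. In that case $N^{-1/2}C(\fl{Nu})\Longrightarrow\sqrt2B(u)$, jointly with \eqref{eq:ps}, and the two limits are independent because $C$ and $H$ are. Compose these limits with \eqref{eq:nulim} and apply Lemma \ref{lm:rep}. This gives both weak limits, using Brownian scaling for the second.

For the moments, fix $(u,\tau)$ and take $y=\fl{uN}$, $t=\tau T$. Given $K(0,t)$, the variable $H(0,t)$ is a sum of $K(0,t)$ independent bounded centered terms. So $\|H(0,t)\|_j=O(N)$ for every $j$, by \eqref{eq:K}. Also $\|\mathcal R\|_j=O\bigl((N+|n|)^{1/2}\bigr)$. For the first bracket this follows by conditioning on $x_n$. For the second it holds because a centered additive functional of a two-state chain is, up to a bounded error, a martingale with bounded increments. Markov's inequality in \eqref{eq:lin} now gives, for all $j$,
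\[
\Pv(|\nu|>n)\le\Pv\bigl(D_{y,t}(n)\ge0\bigr)+\Pv\bigl(D_{y,t}(-n)<0\bigr)=O\bigl((N/n)^{j/2}\bigr),\qquad n\ge N.
\]
As $|C(\nu)|\le|\nu|$, all moments of $S/N$ are bounded.

At zero magnetization the same martingale decomposition gives
\[
\bigl\|\max_{|i|\le n}|C(i)|\,\bigr\|_{2j}=O(\sqrt n).
\]
Splitting according to $|\nu|\le N$ or $2^lN<|\nu|\le2^{l+1}N$, and using Cauchy--Schwarz, we get $\Ev|C(\nu)|^j=O(N^{j/2})$. In both cases uniform integrability gives convergence of the mixed moments.
\end{proof}

\section{Exclusion, colors, and the generating function}\label{sc:gf}

We return to general $m_L$ and $m_R$. The exact input we need is the asymptotics of the SSEP height cumulants due to Imamura, Mallick and Sasamoto \cite{ims}. Written in terms of $K$ through \eqref{eq:stir}, it states that for $s\ge0$
\begin{equation}
\frac1{\sqrt t}\ln\Ev(1+\om)^{K(\fl{2s\sqrt t},t)}\longrightarrow\sum_{j\ge1}\frac{(-1)^{j+1}\om^j}{j^{3/2}}\int_{s\sqrt j}^\infty\operatorname{erfc}(u)\,du,\label{eq:ims}
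\end{equation}
in the sense that each Taylor coefficient at $\om=0$ converges. Expanding \eqref{eq:M} in a geometric series shows that the right-hand side is the Taylor series of $M(s,\om)$. Define
\[
\mu(s,\gamma)=2s\ln(\vp_R+r_Re^\gamma)+M(s,\om_\gamma),\qquad I(s,\alpha)=\sup_{\gamma\in\Rb}\{\gamma\alpha-\mu(s,\gamma)\}.
\]

\begin{lm}\label{lm:local}
The function $I$ is finite and continuous on $[0,\infty)\times\Rb$. Moreover,
\[
\frac1{\sqrt t}\ln\Pv\bigl(H(x,t)=n\bigr)+I\Bigl(\frac x{2\sqrt t},\frac n{\sqrt t}\Bigr)\longrightarrow0,
\]
uniformly over integers $x\ge0$ and $n$ of size $O(\sqrt t)$.
\end{lm}

\begin{proof}
For a sum of independent Bernoulli($a_i$) variables, the logarithm of the generating function is $\sum_i\ln(1+a_i\om)$. This is holomorphic on $\mathbb C\setminus(-\infty,-1]$, and on each compact subset it is bounded by a constant times $\sum_ia_i$. These properties pass to $K$, and $\Ev K\le\sqrt t$. By Montel's theorem, the left-hand side of \eqref{eq:ims} therefore converges to $M(s,\om)$ for every $\om>-1$. Using \eqref{eq:stir} and the Lipschitz property of $H$, we obtain
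\begin{equation}
\frac1{\sqrt t}\ln\Ev e^{\gamma H(x_t,t)}\longrightarrow\mu(s,\gamma)\qquad\text{whenever }\frac{x_t}{2\sqrt t}\to s.\label{eq:mgf}
\end{equation}
The limit is convex and smooth in $\gamma$. By \eqref{eq:M}, $M(s,\om)$ has order $(\ln\om)^{3/2}$ as $\om\to\infty$. So $\mu(s,\cdot)$ is superlinear in both directions, and $I(s,\cdot)$ is finite and continuous.

Next we check that the law of $H(x,t)$ is log-concave. By \eqref{eq:stir}, it is a limit of convolutions of Bernoulli laws and of laws on $\{-1,0,1\}$ with weights
\[
a\vp_Rr_L,\qquad1-a+a(\vp_R\vp_L+r_Rr_L),\qquad ar_R\vp_L\qquad(0\le a\le1).
\]
Each of these is log-concave, and convolutions and limits preserve this property.

Let $x_t/(2\sqrt t)\to s$ and $n_t/\sqrt t\to\alpha$. Chernoff's bound and \eqref{eq:mgf} give
\[
\limsup_{t\to\infty}\frac1{\sqrt t}\ln\Pv\bigl(H(x_t,t)=n_t\bigr)\le-I(s,\alpha).
\]
For the lower bound, apply the G\"artner--Ellis theorem \cite{dz} to the intervals $(\alpha-3\varepsilon,\alpha-\varepsilon)$ and $(\alpha+\varepsilon,\alpha+3\varepsilon)$. It provides an integer on each side of $n_t$ whose probability is at least
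\[
\exp\Bigl(-\sqrt t\,\bigl(\max_\pm I(s,\alpha\pm2\varepsilon)+o(1)\bigr)\Bigr).
\]
By unimodality the same bound holds at $n_t$. Now let $\varepsilon\to0$. Convergence along all such sequences implies both the uniformity and the joint continuity of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:gf}]
By \eqref{eq:steps}, $D_{0,t}$ vanishes at $\nu(0,t)$, possibly at $\nu(0,t)-1$, and nowhere else. Lemma \ref{lm:rep} thus shows that, up to factors bounded above and below uniformly in $t$, $\Ev e^{\la J(t)}$ equals
\begin{equation}
\sum_{n\in\Zb}G_t(n),\qquad G_t(n)=\Ev\Bigl[e^{-\la C(n)/2};\ H\bigl(\fl{U(n)/2},t\bigr)=n\Bigr].\label{eq:sum}
\end{equation}
We first treat the terms with $n\ge0$, and drop the index $R$ from $p,q,\vp,r,h$.

The tilted transition matrix $P(\sigma,\sigma')\exp(-\la\sigma'/2+\beta\mathbf 1\{\sigma=\sigma'\})$ is
\[
\frac1r\begin{pmatrix}pe^{\beta-\la/2}&q^2e^{\la/2}\\p^2e^{-\la/2}&qe^{\beta+\la/2}\end{pmatrix}.
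\]
Put $\chi=|\la-h|/2$. The trace is $2\sqrt\vp\,e^\beta\cosh\chi/r$ and the determinant is $(\vp e^{2\beta}-\vp^2)/r^2$. The Perron root $\vr(\beta)$ is smooth and log-convex, has positive derivative, and increases from $\vp/r$ to $\infty$. For $s,\alpha\ge0$ define
\[
g(s,\alpha)=\inf_{\beta\in\Rb}\{\alpha\ln\vr(\beta)-4s\beta\},
\]
which is finite for $4s\le\alpha$ and equals $-\infty$ otherwise.

Suppose $n/\sqrt t\to\alpha>0$. We have
\[
\frac1n\ln\Ev e^{-\la C(n)/2+\beta U(n)}\longrightarrow\ln\vr(\beta).
\]
Hence, under the weight $e^{-\la C(n)/2}$, the variable $U(n)/n\in[0,1]$ obeys the large deviation principle given by the G\"artner--Ellis theorem. Since $H$ is independent of the colors, Lemma \ref{lm:local} and Varadhan's lemma \cite{dz} give
\begin{equation}
\frac1{\sqrt t}\ln G_t(n)\longrightarrow\sup_{s\ge0}\{g(s,\alpha)-I(s,\alpha)\}.\label{eq:term}
\end{equation}
For $\alpha=0$ the same follows directly from Lemma \ref{lm:local}.

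Large $n$ are negligible. Indeed, the event in \eqref{eq:sum} forces $H(0,t)\ge n/2$, and $H(0,t)$ is stochastically dominated by $K(0,t)$. Taking $a=|\la|+2$ in \eqref{eq:K} gives $G_t(n)\le\exp(e^a\sqrt t-n)$. As \eqref{eq:term} holds along every sequence, we conclude that
\begin{equation}
\lim_{t\to\infty}\frac1{\sqrt t}\ln\sum_{n\ge0}G_t(n)=\sup_{s\ge0}\,\sup_{\alpha\ge0}\{g(s,\alpha)-I(s,\alpha)\}<\infty.\label{eq:half}
\end{equation}

Fix $s$. The function $g(s,\cdot)$ is concave, while $I(s,\cdot)$ is finite and convex with conjugate $\mu(s,\cdot)$. By Fenchel's duality theorem \cite[Theorem 31.1]{ro}, the inner supremum in \eqref{eq:half} equals
\begin{equation}
\inf_{\gamma\in\Rb}\Bigl\{\mu(s,\gamma)+\sup_{\alpha\ge0}\bigl(g(s,\alpha)-\gamma\alpha\bigr)\Bigr\}.\label{eq:dual}
\end{equation}
For $e^\gamma>\vp/r$, let $\beta_\gamma$ solve $\vr(\beta_\gamma)=e^\gamma$. The supremum in \eqref{eq:dual} is then $-4s\beta_\gamma$. It is at most this by taking $\beta=\beta_\gamma$ in the definition of $g$, and equality is attained at $\alpha=4s/(\ln\vr)'(\beta_\gamma)$.

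The remaining values of $\gamma$ can be ignored. If $s>0$, the supremum is non-increasing in $\gamma$ and diverges as $e^\gamma\downarrow\vp/r$. If $s=0$, it is infinite for $e^\gamma<\vp/r$ and zero at $e^\gamma=\vp/r$, and this last point does not affect the infimum because $\mu$ is continuous.

Substitute $w=re^\gamma/\vp>1$ and $k=\sqrt\vp\,e^{-\beta_\gamma}$. The characteristic equation of the matrix becomes
\begin{equation}
(w^2-1)k^2-2wk\cosh\chi+1=0.\label{eq:quad}
\end{equation}
Its two roots never meet, and $k\to\infty$ as $w\downarrow1$. So $k$ is the larger root, $k(w,\chi)$. Furthermore $\om_\gamma=\om(w)$ and $\vp+re^\gamma=\vp(1+w)$, whence
\[
\mu(s,\gamma)-4s\beta_\gamma=M\bigl(s,\om(w)\bigr)+2s\ln\bigl[(1+w)k(w,\chi)^2\bigr].
\]
The limit \eqref{eq:half} is therefore $\Psi(|\la-h_R|/2)$.

For the terms with $n\le0$, replace $H(x,t)$ by $-H(-x,t)$. This swaps the two sides and the sign of $\la$. It also turns a floor into a ceiling, which changes the tail estimate by a constant factor and leaves \eqref{eq:term} intact. The function $\Psi$ is symmetric in $L$ and $R$, so these terms contribute $\Psi(|\la+h_L|/2)$. Finally, $\Psi$ is non-decreasing because $k(w,\cdot)$ is increasing, and
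\[
\tfrac12\max\{|\la-h_R|,|\la+h_L|\}=\chi_0+\tfrac12|\la-\la_0|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:flat}]
Write $F(s,w)$ for the expression in braces in \eqref{eq:Psi}. The function $\om(w)$ has a unique minimum, at $w_*=\bar r/\bar\vp>1$. Its value there is
\[
\om_*=(\bar\vp+\bar r)^2-1=\bar\vp^2(1+w_*)^2-1,
\]
and $\om_*\le0$ by Cauchy--Schwarz. Since $M(0,\cdot)$ is strictly increasing, the choice $s=0$ shows that $\Psi\ge M(0,\om_*)$.

From \eqref{eq:M}, $\partial_s^2M$ has the sign of $\om$, and polar coordinates give $\partial_sM(0,\om)=-\ln(1+\om)$. Thus $F(\cdot,w_*)$ is concave, and
\begin{equation}
\partial_sF(0,w_*)=2\ln\frac{k(w_*,\chi)^2}{\bar\vp}.\label{eq:slope}
\end{equation}
As $\bar\vp\le\frac14$ and $\bar r\ge\frac34$, we have $k(w_*,0)=\bar\vp/(\bar r-\bar\vp)\le\sqrt{\bar\vp}$. So \eqref{eq:slope} vanishes at a unique $\chi_c\ge0$, and \eqref{eq:quad} identifies it as \eqref{eq:chic}. For $\chi\le\chi_c$, concavity gives
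\[
\Psi(\chi)\le\sup_{s\ge0}F(s,w_*)=M(0,\om_*).
\]

Let $\chi>\chi_c$. By \eqref{eq:slope}, there are $c>0$ and a neighborhood of $w_*$ on which $F(s,w)\ge M(0,\om_*)+cs$ for small $s$. For all $w>1$ we have $k\ge1/(w-1)$ and $\om(w)\le w$. Also, $M(\cdot,\om)$ is non-decreasing for $\om\le0$ and convex for $\om>0$. Together these give
\[
F(s,w)\ge F(0,w)-3s\ln(1+w).
\]
Outside the neighborhood, $F(0,w)-M(0,\om_*)$ is bounded away from zero and grows faster than $\ln w$. Hence $\inf_wF(s,w)>M(0,\om_*)$ for small $s>0$, and so $\Psi(\chi)>M(0,\om_*)$.

It remains to compare $\chi_c$ with $\chi_0$. Note that $\vp^{-1/2}=2\cosh(h/2)$. If $|m_L|=|m_R|$, then \eqref{eq:chic} gives $\chi_c=|h_L|/2$. This equals $\chi_0$ when $m_L=m_R$, and exceeds $\chi_0=0$ otherwise. If $|m_L|\ne|m_R|$, set
\[
\Pi=1/\bar\vp>4,\qquad\Delta=(\vp_L^{-1/2}-\vp_R^{-1/2})^2>0.
\]
Then $(\Pi-1)^2-\Delta=\Pi^2\bar r^2>0$, and \eqref{eq:chic} reads
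\[
4\cosh^2\chi_c=\frac{(\Pi^2-\Pi-\Delta)^2}{\Pi\bigl((\Pi-1)^2-\Delta\bigr)}=\Pi-\frac\Delta\Pi\cdot\frac{(\Pi-1)^2-\Delta-1}{(\Pi-1)^2-\Delta}>\Pi-\frac\Delta\Pi.
\]
On the other hand,
\[
\begin{aligned}
4\cosh^2\chi_0&\le2+2\cosh\frac{|h_L|+|h_R|}2\\
&=2+\frac{\Pi+\sqrt{(\Pi-4)^2-4\Delta}}2\le\Pi-\frac\Delta{\Pi-4}.
\end{aligned}
\]
Therefore $\chi_0<\chi_c$, and Theorem \ref{tm:gf} gives the remaining statements.
\end{proof}

The flat piece has a simple meaning. On it, the supremum in \eqref{eq:half} is attained at $s=\alpha=0$. The best strategy is then to keep the aligned bonds from crossing the origin, and the cost of doing so does not depend on $\la$. Off the flat piece we do not know how to eliminate both variables in \eqref{eq:Psi} in closed form. We have also not treated the typical fluctuations for $|m_L|\ne|m_R|$. Lemma \ref{lm:rep} still applies there, but the underlying exclusion process is no longer in equilibrium.

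\end{document}
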